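\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\begin{document}

\title{An Exactly Solvable Front of Spatio-temporal Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the motion of a front between spatio-temporal chaos and a stable
steady state in a deterministic model, which consists of a bistable scalar map
followed by averaging over four neighbors. We prove that, for random initial
conditions, the front has exactly the law of the discrete-time corner growth
process. It therefore roughens with the Kardar-Parisi-Zhang exponents
$\beta=1/3$, $\alpha=1/2$, $z=3/2$, with explicit amplitudes and Tracy-Widom
statistics. For an explicit map, the front moves on large scales with the same
normal speed in every direction, and cusps appear at an exactly known time. We
also obtain error bounds for an open class of maps that need no tuning.
\end{abstract}
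\maketitle

\section{INTRODUCTION}

This paper concerns the invasion of a stable steady state by spatio-temporal
chaos. Such an invasion is seen, for example, in a vibrated monolayer of
grains \cite{Losert}. Kim, Vaishnav, Ott, Venkataramani and Losert \cite{Kim}
simulated it with a coupled map model and reported two phenomena. (i) A flat
front roughens, with measured exponents $\alpha=0.49$, $\beta=0.27$ and
$z=1.81$. These are roughly compatible with the Kardar-Parisi-Zhang (KPZ)
values $1/2$, $1/3$ and $3/2$ \cite{KPZ}. (ii) A curved front develops cusps,
in agreement with the hypothesis that its normal speed is constant.

Further evidence for KPZ behavior in deterministic media comes from
simulations \cite{Kapral,Roy} and from experiments on turbulent liquid
crystals \cite{Takeuchi}. Proofs are available for certain stochastic growth
rules, which are supplied with independent random numbers
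\cite{Johansson,BFS,Liao,DV}. A chaotic front produces its own noise, and that
noise is in general correlated and influenced by the front. One way around
this difficulty is to build a probabilistic automaton into a map lattice, as
Gielis and MacKay did \cite{GM}. There, however, the coupling is nonlinear and
every site remains chaotic in both phases. We know of no earlier proof of (i)
or (ii) for deterministic chaos invading a steady state.

We prove both for a class of models with the structure used in
Ref.~\cite{Kim}: a scalar map with a stable fixed point and a chaotic
attractor, followed by a linear, symmetric coupling (Sec.~II). The only
randomness is in the initial condition. Our main result, Theorem 1, is that the
front is exactly a Markov chain, equivalent to the totally asymmetric exclusion
process with parallel update. The reason is that the symmetric coupling becomes
one-way in a suitable moving frame. This reduction is the new step. The limit
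theorems for the exclusion process that we then apply are due to others, and we
quote them where they are used.

For (i), we obtain all three exponents, the amplitudes of the width in the
growing and saturated regimes, and the limiting distribution of the front
position (Sec.~III).

For (ii), we derive the large-scale law of motion (Sec.~IV). For an explicit
map it is exactly Huygens' principle with speed $1/\sqrt2$, although the model
lives on a square grid. The cusp time proposed in Ref.~\cite{Kim} then follows.

Our map is discontinuous and our coupling has finite range, so the theorems do
not cover the particular map and coupling simulated in Ref.~\cite{Kim}. The
Appendix shows what survives when the exact conditions on the map and on the
initial data are relaxed.

\section{MODEL}

One time step consists of a local map $M$ and a linear coupling, as in
Refs.~\cite{VO,Kim}. We couple by averaging over nearest neighbors on the
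square grid,
\begin{equation}
\xi_{n+1}(\vec x)=\frac14\sum_{|\vec e|=1}M\big(\xi_n(\vec x+\vec e)\big),
\qquad \vec x=(x,y).
\label{model}
\end{equation}
In Fourier space this coupling is multiplication by
$f(\vec k)=(\cos k_x+\cos k_y)/2$. The sites with $x+y+n$ even do not interact
with the others, and we keep only these. The coordinate $y$ runs over all
integers. The coordinate $x$ either runs over all integers ($L=\infty$) or has
an even period $L\ge4$. The field is nonnegative.

Write $\{\xi\}$ for the fractional part of $\xi$. Our basic example is
\begin{equation}
M(\xi)=\begin{cases}
0.4\,\xi, & 0\le\xi<6,\\
12+8\{\xi\}+8\lfloor 2\{\xi\}\rfloor, & \xi\ge6.
\end{cases}
\label{example}
\end{equation}
Points below $6$ are attracted to the fixed point $0$. All other points are
sent into $[12,16)\cup[24,28)$, where the fractional part is multiplied by $8$
modulo $1$ at each step. Thus the second attractor is chaotic. Threshold maps
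with a laminar and a chaotic range go back to Ref.~\cite{CM}.

More generally, we allow any measurable map with the following properties, for
some threshold $u>0$ and some $0\le r<2/3$.
\begin{itemize}
\item[(M1)] For $0\le\xi<u$ we have $0\le M(\xi)\le r\xi$.
\item[(M2)] For $\xi\ge u$ we have $M(\xi)=4G(\{\xi\})$. The function $G$ is
bounded, and each of its values lies in the lower band $[u/2,(1-3r/4)u)$ or in
the upper band $[u,\infty)$.
\item[(M3)] If $\theta$ is uniform on $[0,1)$, then $\{G(\theta)\}$ is uniform
and independent of the event $G(\theta)\ge u$. This event has probability
$p\in(0,1)$, and we put $q=1-p$.
\end{itemize}
For Eq.~(\ref{example}), $u=6$ and $r=0.4$. The function $G$ maps the two
halves of $[0,1)$ linearly onto $[3,4)$ and $[6,7)$, so (M1)--(M3) hold with
$p=1/2$. Moving the point that divides the two linear pieces gives any other
value of $p$.

We call a site \emph{active} if $\xi\ge u$ there, and \emph{laminar} otherwise.
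An initial front is an integer function $h_0$ with $h_0(x)\equiv x\pmod 2$ and
$|h_0(x+1)-h_0(x)|=1$. Sites with $y>h_0(x)$ are given arbitrary fixed values
in $[0,u)$, for instance $0$. Sites with $y\le h_0(x)$ are given independent
values $\xi_0\ge u$ with uniform fractional parts. For Eq.~(\ref{example}) we
may take $\xi_0$ uniform on $[6,7)$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Assume (M1)--(M3). At every time $n$ the
active sites are exactly those with $y\le h_n(x)$, where $h_n$ has steps
$\pm1$. The front obeys
\begin{equation}
h_{n+1}(x)=\max\big(h_n(x-1),\;h_n(x+1),\;h_n(x)+\sigma_n(x)\big).
\label{chain}
\end{equation}
The $\sigma_n(x)$ are functions of the initial condition. They are
independent, and equal $+1$ with probability $p$ and $-1$ with probability
$q$.}

\medskip
\noindent\emph{Proof. Step 1: the moving frame.} We move in the $y$ direction
at one grid unit per step. For $\zeta=(x,\eta)$ with $x+\eta$ even, put
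$X_n(\zeta)=\xi_n(x,\eta+n)$. Let $\zeta^\pm=(x\pm1,\eta+1)$,
$\zeta^0=(x,\eta+2)$ and $W=M/4$. Equation (\ref{model}) becomes
\begin{equation}
X_{n+1}(\zeta)=W(X_n(\zeta))+S_n(\zeta),\qquad
S_n(\zeta)=W(X_n(\zeta^-))+W(X_n(\zeta^+))+W(X_n(\zeta^0)).
\label{frame}
\end{equation}
A site is now influenced only by itself and by higher rows. In particular, the
whole sequence $S_0(\zeta),S_1(\zeta),\dots$ is determined by the initial
values in the rows above $\zeta$.

\emph{Step 2: the active set.} Call a set of sites a \emph{staircase} if it
contains $\zeta$ whenever it contains $\zeta^+$ or $\zeta^-$. A staircase that
contains $\zeta^0$ then contains $\zeta^+$, $\zeta^-$ and $\zeta$. Call an
element $\zeta$ a \emph{corner} if neither $\zeta^+$ nor $\zeta^-$ belongs to
the set.

Let $A_n$ be the set of active sites in the moving frame. The set $A_0$ is a
staircase. Suppose that $A_n$ is one. Active sites have $W\ge u/2$ and laminar
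sites have $0\le W\le ru/4$, so there are three cases.
\begin{itemize}
\item If $\zeta\notin A_n$, all four terms in Eq.~(\ref{frame}) come from
laminar sites. Then $X_{n+1}(\zeta)\le ru<u$.
\item If $\zeta\in A_n$ is not a corner, at least two terms come from active
sites. Then $X_{n+1}(\zeta)\ge u$.
\item If $\zeta$ is a corner, then $0\le S_n(\zeta)\le3ru/4$. By (M2),
$X_{n+1}(\zeta)\ge u$ if and only if $G(\{X_n(\zeta)\})\ge u$.
\end{itemize}
Hence $A_{n+1}$ is $A_n$ with some corners removed, and it is again a
staircase. Let $H_n(x)$ be the highest active $\eta$ in column $x$, so that
$h_n=H_n+n$. The corners are the local maxima of $H_n$, and removing one lowers
$H_n$ there by $2$.

\emph{Step 3: the noise.} For $\zeta\in A_0$ define phases and bits for all
$n\ge0$ by
\begin{equation}
\theta_0(\zeta)=\{X_0(\zeta)\},\qquad
\theta_{n+1}(\zeta)=\{G(\theta_n(\zeta))+S_n(\zeta)\},\qquad
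b_n(\zeta)=\mathbf 1\big[G(\theta_n(\zeta))\ge u\big].
\label{phase}
\end{equation}
As long as $\zeta$ is active, $\theta_n(\zeta)=\{X_n(\zeta)\}$. So a corner
$\zeta$ is removed at step $n$ exactly when $b_n(\zeta)=0$.

Fix $\zeta$, and condition on the collection $\mathcal F_\zeta$ of the initial
values at all other sites. By Step 1, every $S_n(\zeta)$ is now a constant. We
claim that $\theta_n(\zeta)$ is uniform and independent of
$b_0(\zeta),\dots,b_{n-1}(\zeta)$. This holds for $n=0$. If it holds for $n$,
then by (M3) the variable $\{G(\theta_n)\}$ is uniform and independent of
$b_0,\dots,b_n$. Adding the constant $S_n$ modulo $1$ preserves both
properties, which proves the claim. Therefore, given $\mathcal F_\zeta$, the
bits $b_0(\zeta),b_1(\zeta),\dots$ are independent, each equal to $1$ with
probability $p$.

Now take any finite set of sites, and let $\zeta$ be one of them in the lowest
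row. The bits of the remaining sites are determined by $\mathcal F_\zeta$, so
they are independent of the bits of $\zeta$. Removing $\zeta$ and repeating
shows that the entire array $b_n(\zeta)$ is independent and identically
distributed.

Finally put $\sigma_n(x)=2b_n(x,H_n(x))-1$. The front $H_n$ depends only on
bits with time index less than $n$, so the $\sigma_n(x)$ have the stated law.
If $x$ is not a local maximum, both sides of Eq.~(\ref{chain}) equal
$h_n(x)+1$. If it is, both sides equal $h_n(x)+\sigma_n(x)$. \hfill$\square$

\medskip
The same argument describes the two phases. If all sites are laminar,
$\sup\xi$ shrinks by at least the factor $r$ at each step, so the steady state
is stable. If all sites are active, they remain so. Step 3 then shows that the
bits, which are local functions of the field, are independent in space and
time. The invading phase thus has entropy at least $-p\ln p-q\ln q$ per site
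and per step.

Step 3 also shows that the phases at a fixed time are independent and uniform.
The wavenumber power spectrum of the chaotic phase is therefore exactly
${\rm Var}(M)f(\vec k)^2$. This is the form suggested in Ref.~\cite{Kim} for
the limit of infinitely strong chaos.

\section{PROPAGATION OF A FLAT FRONT}

Take $h_0(x)=0$ for even $x$ and $h_0(x)=-1$ for odd $x$. In Ref.~\cite{Kim}
the width is the distance over which the row average of the field passes from
about one quarter to about three quarters of its chaotic value. We use the same
two levels for the fraction of active columns. That is, $w(n,L)$ is the
ensemble mean of the distance between the lower and upper quartiles of the $L$
heights $h_n(x)$.

For $L=\infty$ we use the quartiles of the distribution of heights along the
line. By Eq.~(\ref{chain}), heights more than $2n$ columns apart are
independent. So this distribution is almost surely the average of the laws of
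$h_n(0)$ and $h_n(1)$.

Let $F_1$ and $F_2$ be the Tracy-Widom distribution functions of the orthogonal
and unitary ensembles \cite{TW}. Let $s_1<s_2$ be the lower and upper quartiles
of $F_1$. Let $w_B>0$ be the mean interquartile distance of the values taken by
a standard Brownian bridge on $[0,1]$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Assume (M1)--(M3) and a flat initial front.}

\emph{(a) Growth. For $L=\infty$ and $n\to\infty$,
\begin{equation}
P\Big(h_n(0)\le\sqrt p\,n+\tfrac{s}{2}(q\sqrt p\,n)^{1/3}\Big)\to F_1(s),
\qquad
w(n,\infty)\sim\frac{s_2-s_1}{2}\,(q\sqrt p\,n)^{1/3}.
\label{goe}
\end{equation}}

\emph{(b) Saturation. The limit $w(\infty,L)=\lim_{n\to\infty}w(n,L)$ exists,
and as $L\to\infty$,
\begin{equation}
w(\infty,L)\sim w_B\,p^{1/4}L^{1/2}.
\label{sat}
\end{equation}}

\emph{(c) Crossover. Let $n=\lfloor2p^{1/4}q^{-1}\tau L^{3/2}\rfloor$ with
$\tau>0$ fixed. As $L\to\infty$,
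\begin{equation}
P\Big(h_n(0)\le\sqrt p\,n+s\,p^{1/4}L^{1/2}\Big)\to F_{\rm flat}(s;\tau),
\label{cross}
\end{equation}
where $F_{\rm flat}$ is the periodic KPZ distribution for flat initial data
\cite{BL,Liao}. It does not depend on $M$.}

\medskip
\noindent\emph{Proof.} Regard each upward step of $h_n$ as a particle and each
downward step as a hole. By Theorem 1, at each time every particle with a hole
on its right jumps into it, independently, with probability $q$. This is the
exclusion process with parallel update, started from alternating particles and
holes. We have $h_n(0)=n-2J_n$, where $J_n$ counts the particles that have
crossed $x=0$.

(a) All particles have the same law of displacement $D_n$. The $m$th particle
to the left of the origin needs $2m-1$ jumps to cross it. Hence
\[
P\big(h_n(0)\le n-2m\big)=P(D_n\ge2m-1).
\]
Borodin, Ferrari and Sasamoto \cite[Theorem 3]{BFS} proved that
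$[(1-\sqrt p)n-D_n]/(q\sqrt p\,n)^{1/3}$ converges in law to a marginal of the
Airy$_1$ process. That marginal has distribution function $F_1(2s)$ \cite{FS}.
This gives the first statement. The second follows because
$|h_n(1)-h_n(0)|=1$ and $F_1$ is continuous and strictly increasing.

(b) Put $N=L/2$. The sequence of steps is a finite Markov chain. It is
irreducible because any single allowed jump can occur alone, and aperiodic
because it can stay unchanged. Its stationary law is known \cite{SSNI} to give
weight $p^{-m}$ to a profile with $m$ local maxima, as we now check.

A transition that lowers $i$ of the $m$ maxima has probability $q^ip^{m-i}$, so
it carries weight $(q/p)^i$. A profile with $m'$ minima, and hence $m'$ maxima,
has exactly one predecessor for each subset of its minima. It therefore
receives total weight $(1+q/p)^{m'}=p^{-m'}$, as required. In particular
$w(\infty,L)$ exists.

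There are $(L/m)\binom{N-1}{m-1}^2$ step sequences with $m$ maxima. The ratio
of the probabilities of $m+1$ and $m$ maxima is thus $(N-m)^2/[p\,m(m+1)]$,
which decreases with $m$. It follows that $m/N$ concentrates at
$\mu=1/(1+\sqrt p)$, and that any fixed deviation has exponentially small
probability.

Given $m$, move the origin to a uniformly chosen minimum. This does not change
the width. Let $P_j$ and $Q_j$ be the total lengths of the first $j$ ascents
and of the first $j$ descents. Then $(P_j)_{0<j<m}$ and $(Q_j)_{0<j<m}$ list
two independent uniform subsets of size $m-1$ of $\{1,\dots,N-1\}$.

We use the invariance principle for sampling without replacement
\cite[Theorem 24.1]{Billingsley}. It says that the counting function of such a
subset, centered and divided by $\sqrt N$, converges to $\sqrt{\mu(1-\mu)}$
times a Brownian bridge. Inverting the counting function shows that
$(P_{\lfloor tm\rfloor}-tN)/\sqrt N$ converges to a bridge multiplied by
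$\sqrt{(1-\mu)/\mu}=p^{1/4}$. The same holds for $Q$, with an independent
bridge.

The $j$th minimum has height $P_j-Q_j$ and position $P_j+Q_j=jL/m+o(L)$.
Individual ascents and descents have length $o(\sqrt L)$, since the limits are
continuous. Hence the profile divided by $\sqrt L$ converges in law, in the
uniform norm, to $p^{1/4}$ times a Brownian bridge. Quartiles are Lipschitz
functions in that norm, so they converge too.

It remains to pass to the mean. Let $R$ be the largest deviation of any $P_j$
or $Q_j$ from $jN/m$. The range of the profile is at most $4R+N/m$, and it is
always at most $N$. For $m/N$ near $\mu$, the maximal inequality for sampling
without replacement \cite{Serfling} gives $E(R^2)=O(N)$. So the width divided
by $\sqrt L$ is uniformly integrable, and Eq.~(\ref{sat}) follows.

(c) We apply Liao's relaxation-time theorem for the periodic parallel process
\cite{Liao}, at one point, with density $1/2$ and flat initial data. For the
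stated $n$, and for
\[
m=\tfrac12(1-\sqrt p)\,n-\tfrac12\,s\,p^{1/4}L^{1/2}+O(1),
\]
it says that the probability that the $m$th particle has crossed the origin
tends to $F_{\rm flat}(s;\tau)$. This event is $h_n(0)\le n-2m$.
\hfill$\square$

\medskip
Thus $\beta=1/3$, $\alpha=1/2$ and $z=3/2$ for every map in the class. For
Eq.~(\ref{example}) the front advances at speed $1/\sqrt2$, and the two widths
are $(s_2-s_1)\,n^{1/3}/(2\sqrt2)$ and $2^{-1/4}w_BL^{1/2}$. Equation
(\ref{cross}) is an exact data collapse for the distribution of the front
position. We do not compute the crossover function of the width itself.

Theorem 1 holds for the whole history of the front, so other results on the
chain also apply. These include the Airy$_1$ spatial correlations on the scale
$n^{2/3}$ \cite{BFS}, and convergence to the KPZ fixed point from general
initial fronts \cite{DV}.

\section{EVOLUTION OF A NON-FLAT FRONT}

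We now take $L=\infty$ and a front that varies on a large scale $N$,
\begin{equation}
h_0(x)=N\phi(x/N)+O(1),\qquad |\phi(x)-\phi(x')|\le|x-x'|.
\label{init}
\end{equation}
Every such $\phi$ can be realized by rounding $N\phi(x/N)$ down to an integer
with the parity of $x$. The bound on the slope includes the sinusoids of
maximal slope $1$ that were simulated in Ref.~\cite{Kim}.

\medskip
\noindent\textbf{Theorem 3.} \emph{Assume (M1)--(M3) and Eq.~(\ref{init}). As
$N\to\infty$, $N^{-1}h_{\lfloor Nt\rfloor}(\lfloor Nx\rfloor)$ converges in
probability, uniformly on bounded sets of $(x,t)$, to
\begin{equation}
\Phi(x,t)=\max_{|a|\le\sqrt q\,t}\Big[\phi(x-a)+\sqrt{p\,(t^2-a^2/q)}\Big].
\label{huygens}
\end{equation}
If $p=1/2$, as for Eq.~(\ref{example}), the chaotic region at time $t$ is the
set of points within Euclidean distance $t/\sqrt2$ of the initial region.}

\medskip
\noindent\emph{Proof.} We use the envelope method of Sepp\"al\"ainen
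\cite{Seppalainen}. The recursion (\ref{chain}) is monotone, and it commutes
with taking maxima and with adding constants. Let $g_n(x';x)$ be its solution
with the same $\sigma$ and with the initial wedge $-|x-x'|$. Since
$h_0(x)=\max_{x'}[h_0(x')-|x-x'|]$, and influence travels at most one column
per step,
\begin{equation}
h_n(x)=\max_{|x'-x|\le n}\big[h_0(x')+g_n(x';x)\big].
\label{envelope}
\end{equation}
By monotonicity, $g_n(x';x)$ changes by at most $1$ when $x'$ changes by $1$.
Up to an error $\epsilon N$, the maximum may therefore be taken over a set of
points $x'$ whose number does not grow with $N$. It suffices to find the limit
for a single wedge.

Label the sites under the wedge $-|x|$ by $i,j\ge1$, with $x=i-j$ and
$\eta=2-i-j$. Let $T(i,j)$ be the time at which the site is removed, with $T=0$
if $i=0$ or $j=0$. A site becomes a corner when its two upper neighbors are
gone, and then survives each step with probability $p$. So
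\[
T(i,j)=\max\big(T(i-1,j),T(i,j-1)\big)+\omega(i,j),
\]
with independent waiting times satisfying $P(\omega=m)=qp^{m-1}$ for $m\ge1$.
The law of large numbers for this corner growth model \cite{JPS,Johansson}
states that, for $c_1,c_2>0$,
\[
N^{-1}T(\lfloor Nc_1\rfloor,\lfloor Nc_2\rfloor)\to
\big(c_1+c_2+2\sqrt{p\,c_1c_2}\big)/q .
\]
Set the right side equal to $t$, and put $a=c_1-c_2$ and $y=t-c_1-c_2$. This
gives
\[
y-pt=\sqrt{p\,[(t-y)^2-a^2]},\qquad\text{that is,}\qquad
\frac{a^2}{q}+\frac{y^2}{p}=t^2,\quad y\ge pt .
\]
Hence $N^{-1}g_{\lfloor Nt\rfloor}(0;\lfloor Na\rfloor)$ tends to
$\sqrt{p(t^2-a^2/q)}$ for $|a|\le qt$. For $|a|\ge qt$ only $o(N)$ sites of the
column have been removed, and the limit is $t-|a|$. These two lines are the
tangents to the ellipse at $a=\pm qt$.

Insert this limit in Eq.~(\ref{envelope}). Since $\phi$ has slope at most $1$,
the maximum is attained with $|a|\le qt$. The rest of the upper half of the
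ellipse lies below the tangents, so including it does not change the maximum.
This proves Eq.~(\ref{huygens}) at each point. The convergence is locally
uniform because $h_n(x)$ changes by $1$ in each step of $x$ or $n$. For
$p=1/2$ the ellipse is a circle of radius $t/\sqrt2$. \hfill$\square$

\medskip
A straight front of slope $s$ has, by Eq.~(\ref{huygens}), the normal speed
\begin{equation}
v=\sqrt{\frac{p+qs^2}{1+s^2}},\qquad |s|\le1 .
\end{equation}
Every direction is within $45^\circ$ of a grid axis, and the model has the
symmetry of the square, so this formula covers all orientations. The speed is
independent of direction if and only if $p=1/2$. The constant normal speed
postulated in Ref.~\cite{Kim} is thus exact for Eq.~(\ref{example}). The circle
responsible for it is the arctic circle of random domino tilings, which
Jockusch, Propp and Shor \cite{JPS} derived from the same exclusion process.

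As an application, take $p=1/2$, $v=1/\sqrt2$ and $\phi(x)=C\cos kx$ with
$0<kC\le1$. We show that $\Phi(\cdot,t)$ is smooth for $t<t_c$, and has a cusp
at each minimum of $\phi$ for $t>t_c$, where
\begin{equation}
t_c=\frac{1}{k^2Cv}=\frac{\sqrt2}{k^2C}.
\end{equation}
The function maximized in Eq.~(\ref{huygens}) is
$\phi(x-a)+\sqrt{v^2t^2-a^2}$. Its second derivative in $a$ is at most
$k^2C-1/(vt)$. For $t<t_c$ this is negative, so the maximizer is unique,
interior and nondegenerate. The implicit function theorem then shows that
$\Phi$ is smooth.

Now let $t>t_c$, and let $x$ be a minimum of $\phi$. The function is even in
$a$ and has positive second derivative at $a=0$. Its maximum is therefore
attained at two points $\pm a_0\ne0$. The circles centered on the initial front
at $x\mp a_0$ both touch the graph of $\Phi$ from below at $x$, with opposite
nonzero slopes. So $\Phi$ has a cusp there. Cusps form at minima, rather than
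at maxima as in Ref.~\cite{Kim}, because our front moves upward.

Curvature also changes the fluctuations. For the initial wedge $h_0(x)=-|x|$,
which opens into a circular or elliptic arc, the event $h_n(0)\le n-2m$ is the
event $T(m,m)\le n$. Johansson \cite{Johansson} proved that
\[
P\Big(T(m,m)\le\frac{2m+s\,p^{1/6}(1+\sqrt p)^{1/3}m^{1/3}}{1-\sqrt p}\Big)
\to F_2(s).
\]
Solving for $m$ in terms of $n$ gives
\begin{equation}
P\Big(h_n(0)\le\sqrt p\,n+s\,(q\sqrt p\,n/2)^{1/3}\Big)\to F_2(s).
\label{gue}
\end{equation}
The change from $F_1$ for flat fronts to $F_2$ for curved ones is the one
observed in liquid-crystal turbulence \cite{Takeuchi}. Here it is proved for a
deterministic system.

To summarize, we have found a class of bistable coupled maps in which the front
of spatio-temporal chaos is exactly a corner growth process. In this class the
KPZ exponents and the formation of cusps are theorems. The single map
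(\ref{example}) has both KPZ roughening and an exactly isotropic normal speed.
Closed fronts, and the smooth map and isotropic coupling of Ref.~\cite{Kim},
remain open.

\section*{APPENDIX}

Theorem 1 uses two exact conditions: uniform initial phases, and (M3). We now
relax each of them. Let $L=\infty$, and let $\tilde h_n$ denote the chain
(\ref{chain}) with independent noise of parameter $p$ and with the same initial
front as $h_n$.

\medskip
\noindent\textbf{Theorem 4.} \emph{(a) Assume (M1)--(M3), and that
$\{G(\theta)\}=\{c\theta\}$ for an integer $c\ge2$, as in
Eq.~(\ref{example}). Let the initial phases be independent, with densities on
the circle of total variation at most $V$. For each $n\ge2$ and $x$ there is a
coupling such that
\begin{equation}
E\,|h_n(x)-\tilde h_n(x)|\le K\ln n .
\label{A1}
\end{equation}}

\emph{(b) Assume (M1) and (M2), but with $M(\xi)=4G(\{\lambda\xi\})$ for
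$\xi\ge u$, where $\lambda$ is a real number. Instead of (M3), suppose that
$[0,1)$ splits into finitely many intervals, on each of which $G$ stays in one
band, is $C^2$ up to the endpoints, and has $|G'|$ bounded away from zero. Let
$p\in(0,1)$ be the total length of the intervals in the upper band. Let the
initial active values be independent, with densities on the line of total
variation at most $V$. For $\lambda\ge K$ there is a coupling such that, for
all $n$ and $x$,
\begin{equation}
E\,|h_n(x)-\tilde h_n(x)|\le Kn/\lambda .
\label{A2}
\end{equation}
In both parts $K$ depends only on $G$ and $V$.}

\medskip
\noindent\emph{Proof.} Steps 1 and 2 of Theorem 1 still hold, so the front is
obtained by removing the corners whose bit is $0$. This rule is monotone:
enlarging the initial staircase, or raising some bits, enlarges every $A_n$.
Indeed, a site kept in the smaller system either has bit $1$ or is not a
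corner, and the same is then true in the larger system.

(a) Given $\mathcal F_\zeta$, Eq.~(\ref{phase}) shows that
$\theta_m=\{c^m\theta_0+{\rm const}\}$. The density of $\theta_m$ is a Riemann
sum of the initial density with $c^m$ terms, so it differs from $1$ by at most
$Vc^{-m}$. By Step 3, the conditional law of $(b_j(\zeta))_{j\ge m}$ is then
within $Vc^{-m}$, in total variation, of that of independent bits.

Take $n$ large and $m=\lceil4\log_cn\rceil$. Only $O(n^2)$ sites can affect the
heights considered below. Going through them from the highest row downward, we
couple their bits from time $m$ onward to an independent array. The two arrays
agree on these sites except with probability $O(n^{-2})$.

Let $H^+$ and $H^-$ evolve under the independent array from time $m$ to time
$n$, starting from $H_0$ and $H_0-2m$ respectively. Since
$H_0-2m\le H_m\le H_0$, we have $H^-(x)\le H_n(x)\le H^+(x)$ whenever the
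arrays agree. Translation invariance in $\eta$ gives $E[H^+(x)-H^-(x)]=2m$.
Running $H^+$ for $m$ further steps changes it by at most $2m$, and produces a
copy of $\tilde h_n-n$. On the exceptional event the two fronts differ by
$O(n)$. This proves Eq.~(\ref{A1}).

(b) The phases are now $\theta_0=\{\lambda X_0\}$ and
$\theta_{n+1}=\{\lambda G(\theta_n)+\lambda S_n\}$. We use two variation
estimates of Lasota-Yorke type \cite{LY}.

First, let $Y$ have a density $\psi$ of variation $V'$ on the line. Then
$\{\lambda Y+s\}$ has the density
$\lambda^{-1}\sum_j\psi((\theta-s+j)/\lambda)$, whose variation on the circle
is at most $V'/\lambda$.

Second, let $\theta$ have a density $\rho$ of variation at most $1/2$, so that
$1/2\le\rho\le3/2$. Each value of the bit then has probability at least
$\min(p,q)/2$. Given the bit, the density of $G(\theta)$ is, up to
normalization, a finite sum of the functions $(\rho/|G'|)\circ G^{-1}$, each
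supported on an interval. Its variation is at most a constant $K_0$ that
depends only on $G$.

Put $\delta=\max(K_0,V)/\lambda$, and take $\lambda$ so large that
$\delta<\min(p,q)\le1/2$. By induction using the two estimates, the density of
$\theta_n(\zeta)$ given $\mathcal F_\zeta$ and
$b_0(\zeta),\dots,b_{n-1}(\zeta)$ has variation at most $\delta$. Hence the
conditional probability $p_n(\zeta)$ that $b_n(\zeta)=1$ lies in
$[p-\delta,p+\delta]$. It depends only on the rows above $\zeta$ and on the
earlier bits of $\zeta$.

Using auxiliary randomness, choose $U_n(\zeta)$ uniformly in $[0,p_n(\zeta))$
if $b_n(\zeta)=1$, and uniformly in $[p_n(\zeta),1)$ otherwise. Given the data
at all other sites, the $U_n(\zeta)$ are independent and uniform. As in Step 3,
the whole array $U$ is therefore independent and uniform. Drive three fronts
$h^-$, $\tilde h$ and $h^+$ with the bits $\mathbf 1[U<p']$, for $p'=p-\delta$,
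$p$ and $p+\delta$. By monotonicity, both $h$ and $\tilde h$ lie between $h^-$
and $h^+$. So the left side of Eq.~(\ref{A2}) is at most
$Eh_n^+(x)-Eh_n^-(x)$.

This difference of means can be estimated in any coupling. Iterating
Eq.~(\ref{chain}) expresses $h_n(x)$ as a maximum over paths of $n$ steps. The
value of a path is an initial height plus the sum of the $\sigma$'s on its
vertical steps. Obtain the noise of $h^-$ from that of $h^+$ by changing each
$+1$ to $-1$ independently with probability $2\delta/(p+\delta)$. A path that
is optimal for $h^+$ then loses at most $4\delta n/p$ on average. This proves
Eq.~(\ref{A2}). \hfill$\square$

\medskip
In case (a) the error is $o(n^{1/3})$. The Tracy-Widom laws in
Eqs.~(\ref{goe}) and (\ref{gue}), and Theorem 3, therefore hold unchanged for
these nonuniform initial conditions.

Case (b) imposes no equality on the values of $G$ or on $\lambda$. If $G$ stays
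strictly inside the bands, the hypotheses persist under small piecewise $C^2$
changes of $G$. For this open class of maps, Eq.~(\ref{huygens}) holds at all
times with an error $O(t/\lambda)$. The two Tracy-Widom laws hold in every
joint limit with $n\to\infty$ and $n/\lambda^{3/2}\to0$.

\end{document}
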